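\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\SG}{{\mathfrak S}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\pH}{{}^{\rm p}\!H}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\Sol}{\mathop{\rm Sol}\nolimits}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Local cohomology and coincident root loci]
{Local cohomology with support in the coincident root loci
with two multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
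Let $X$ be the variety of binary forms $h^pg^q$ with $\deg h=a$ and
$\deg g=b$, and let $S$ be the coordinate ring of the space of all complex
binary forms of degree $ap+bq$. For all $p>q\ge1$ and $a,b\ge1$ we determine
the composition factors of the $D$-modules $H^k_X(S)$, each of which occurs
once. We deduce the local cohomological dimension and all Lyubeznik numbers
of $X$. In particular this determines the local cohomology with support in
the variety of forms of degree $n$ having a root of multiplicity at least
$p$. The proof rests on resolutions of the constant sheaf on $\PP X$ by
shifted intersection complexes.
\end{abstract}
\maketitle

\section{Introduction}

For a partition $\lambda$ of $n$, consider the binary forms of degree $n$
whose roots have the multiplicities $\lambda_1,\lambda_2,\ldots$. Their
closure $X_\lambda$ in the space $V$ of all complex forms of degree $n$ is
called a coincident root locus. Familiar members of this family are
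\begin{enumerate}
\item the discriminant hypersurface, $\lambda=(2,1^{n-2})$;
\item the multiple root loci, $\lambda=(p,1^{n-p})$, which include Hilbert's
nullcone and the cones over the osculating varieties of the rational normal
curve;
\item the bipartite Brill--Gordan loci, $\lambda=(p,q)$.
\end{enumerate}
Their equations are studied in \cite{W,C,AC,RSWY}.

Let $S=\C[V]$ and let $\mm$ be the ideal of the origin. For a closed
subvariety $X\subset V$, the local cohomology modules $H^k_X(S)$ have finite
length over the Weyl algebra \cite{Ly}. The last one that does not vanish
bounds from below the number of equations needed to define $X$ as a set.
Determining these modules when $X$ is stable under a group is a standard
problem. It has been solved for several representations with finitely many
orbits, among them generic matrices \cite{RW,LR} and binary cubics
\cite{LRW}. For $n\ge4$ there are infinitely many orbits on $V$, and the
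methods of those papers do not apply. We solve the problem here, for every
$n$, for all partitions with two distinct parts,
\[
\lambda=(p^a,q^b),\qquad p>q\ge1,\quad a,b\ge1 .
\]

Let us describe the answer for the locus $X$ of forms with a root of
multiplicity at least $p$, where $3\le p<n$. For $1\le j\le n/p$ let $Y_j$ be
the locus of forms with $j$ such roots, and let $M_j$ be the simple
$D$-module on $Y_j$ attached to the sign representation of the group
permuting these roots. If $n\ge2p$, then
\begin{equation}\label{intro}
H^{j(p-2)+1}_X(S)\simeq M_j\qquad(1\le j\le n/p),
\end{equation}
and all other local cohomology modules vanish. If $n<2p$, the only
composition factors are $M_1$, in degree $p-1$, and $H^{n+1}_\mm(S)$, in
degree $n-2$. For general $(p^a,q^b)$ the answer depends on whether $q$
divides $p$. If it does, the sign representations give way to hook
representations. If it does not, the composition factors form a
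two-parameter family (Theorem \ref{thm:main}).

Our method is to resolve the constant sheaf on $\PP X$ by sheaves which, up
to shift, are simple perverse sheaves. The stalks of the resolution are
combinatorial. When $q\nmid p$, the factorizations $f=h^pg^q$ of a given form
are the lattice points of a convex polytope, and the stalk is the cochain
complex of a subdivision of this polytope into hypersimplices. When $q\mid p$,
the stalk is dual to a multigraded component of the Buchsbaum--Eisenbud
resolution of a power of a maximal ideal. Only the first two terms of either
resolution have global cohomology. This is why the vertex of the cone, and
with it the Lyubeznik numbers, can be treated completely
(Theorem \ref{thm:lyub}).

Several parts of this have precedents. For $a=q=1$ our resolution is an
algebraic form of Vassiliev's simplicial resolution \cite{Va}, and is of the
same kind as the alternating complex of Goryunov and Mond \cite{GoM}. The
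homology of the corresponding spaces of monic polynomials was studied by
Arnold \cite{Ar} and Kozlov \cite{Ko}. Van den Bergh \cite{VdB} studied local
cohomology with support in nullcones. For cones over smooth varieties, local
cohomology is governed by primitive cohomology \cite{Og,GS,Sw}, and the same
argument covers partitions with a single distinct part. The description of
Lyubeznik numbers by perverse sheaves is used as in \cite{RSW}. We do not
treat partitions with three or more distinct parts, for which the problem
remains open.

In Section 2 we state the main theorem, reduce it to two propositions, and
prove them. Section 3 deals with extensions between the composition factors,
with Lyubeznik numbers, and with the number of defining equations. The
standard facts on $D$-modules and perverse sheaves that we use are collected
in the Appendix.

\section{Composition factors}

\subsection{Notation}\label{subsec:notation}
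Fix $p>q\ge1$ and $a,b\ge1$. Put $n=ap+bq$ and
\[
X=X_{(p^a,q^b)}=\{h^pg^q\mid \deg h=a,\ \deg g=b\}\subset V .
\]
Its dimension is $D=a+b+1$ and its codimension is $c=n-a-b$. Let $l$ be the
least common multiple of $p$ and $q$, and set
\begin{gather*}
\alpha=l/p,\qquad \beta=l/q,\\
\mu=\min(a,b),\qquad
\nu=\max\bigl(0,\ \min(a-\alpha,b-\beta)+1\bigr).
\end{gather*}
Thus $\alpha<\beta$ are coprime, $\alpha=1$ means that $q\mid p$, and
$\nu\le\mu$. We identify $\PP^k$ with the projective space of binary forms of
degree $k$, and write $\ell_z$ for a linear form vanishing at $z\in\PP^1$.

We now define a finite set of indices $\theta$. Each comes with an integer
$|\theta|\ge0$, a smooth projective variety $Z_\theta$, a morphism
$\rho_\theta:Z_\theta\to\PP V$, and an irreducible representation
$\tau_\theta$ of a symmetric group $\SG_\theta$ acting on $Z_\theta$.

There is always the index $\theta=0$. For it $|\theta|=0$, the group is
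trivial, and
\[
Z_0=\PP^a\times\PP^b,\qquad \rho_0(h,g)=h^pg^q .
\]

If $\alpha\ge2$, the other indices are the pairs $\theta=(u,v)$ of integers
with $1\le u\le a/\alpha$ and $1\le v\le b/\beta$. We put
$|\theta|=u+v-1$ and
\begin{gather*}
Z_{u,v}=(\PP^1)^{u+v}\times\PP^{a-u\alpha}\times\PP^{b-v\beta},\\
\rho_{u,v}(z,h,g)=(\ell_{z_1}\cdots\ell_{z_{u+v}})^l\,h^pg^q .
\end{gather*}
The group is $\SG_{u+v}$ and $\tau_{u,v}$ is its sign representation.

If $\alpha=1$, the other indices are the integers $\theta=i$ with
$1\le i\le b/\beta$. We put $|\theta|=i$ and
\[
Z_i=(\PP^1)^{a+i}\times\PP^{b-i\beta},\qquad
\rho_i(z,g)=(\ell_{z_1}\cdots\ell_{z_{a+i}})^p\,g^q .
\]
The group is $\SG_{a+i}$ and $\tau_i$ is the hook representation
$(a,1^i)$.

In both cases there is at most one index with $|\theta|=1$, and it exists
exactly when $\nu\ge1$. We denote it by $1$. Let $d_\theta=\dim Z_\theta$, and
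let $X_\theta\subset X$ be the cone over the image of $\rho_\theta$. We have
\begin{equation}\label{d01}
d_0=a+b,\qquad d_1=d_0-(\alpha+\beta-2)<d_0 .
\end{equation}

A form has only finitely many factorizations, so $\rho_\theta$ is finite. For
a general point of $X_\theta$ the factorization is unique up to the order of
the points $z_j$, as one sees by comparing multiplicities. Hence
$\rho_\theta$ is generically a Galois covering of its image, with group
$\SG_\theta$. The $X_\theta$ are pairwise distinct coincident root loci of
dimension $d_\theta+1\ge2$. Set
\[
\G_\theta=\Hom_{\SG_\theta}(\tau_\theta,\rho_{\theta*}\C).
\]
By (A3) of the Appendix, $\G_\theta[d_\theta]$ is a simple self-dual perverse
sheaf on $\PP V$. Let $\IC_\theta$ be the intersection complex on $X_\theta$
of the same local system, pulled back to the cone, and let $L_\theta$ be the
corresponding simple $D$-module. Finally, let $E=H^{n+1}_\mm(S)$ be the simple
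$D$-module supported at the origin. It corresponds to the skyscraper sheaf
$\delta=\C_{\{0\}}$.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The composition factors of the $D$-modules $H^k_X(S)$ are the following, each
with multiplicity one in the indicated degree.
\begin{enumerate}
\item $L_0$, in degree $k=c$.
\item If $q\nmid p$, the modules $L_{u,v}$ with $1\le u\le a/\alpha$ and
$1\le v\le b/\beta$, in degree $k=c+1+u(\alpha-2)+v(\beta-2)$.
\item If $q\mid p$, the modules $L_i$ with $1\le i\le b/\beta$, in degree
$k=c+i(\beta-2)$.
\item $E$, in degree $k=n-2i$, for each integer $i$ with $\nu<i\le\mu$.
\end{enumerate}
\end{thm}

Formula \eqref{intro} is the case $a=q=1$, with $M_j=L_{j-1}$. We derive the
theorem from two propositions. Let $\eta\in H^2(\PP V)$ be the hyperplane
class, and put
\[
P_\theta=H^*(\PP V,\G_\theta)/\eta H^*(\PP V,\G_\theta)
=\bigoplus_kP_\theta^k .
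\]

\begin{prop}\label{prop:res}
There is an exact sequence of sheaves on $\PP V$
\[
0\longrightarrow\C_{\PP X}\longrightarrow\G_0
\overset{\partial}{\longrightarrow}\bigoplus_{|\theta|=1}\G_\theta
\overset{\partial}{\longrightarrow}\bigoplus_{|\theta|=2}\G_\theta
\longrightarrow\cdots .
\]
\end{prop}

\begin{prop}\label{prop:prim}
\begin{enumerate}
\item $P_\theta=0$ if $|\theta|\ge2$.
\item $P_0$ is one-dimensional in each degree $2i$ with $0\le i\le\mu$, and
$P_1$ is one-dimensional in each degree $2i$ with $1\le i\le\nu$. They vanish
in all other degrees.
\item The map $P_0\to P_1$ induced by $\partial$ is surjective.
\end{enumerate}
\end{prop}

Proposition \ref{prop:res} is proved in Sections \ref{subsec:hyper} and
\ref{subsec:hook}, and Proposition \ref{prop:prim} in Section
\ref{subsec:prim}. To pass to the cone we need a lemma. Let
$j:V\setminus0\to V$ be the inclusion, $\pi:V\setminus0\to\PP V$ the
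projection, and $\F_\theta=j_!\pi^*\G_\theta$.

\begin{lem}\label{lem:cone}
For every $t$ there is an injection
\[
\delta\otimes P_\theta^{t-1}\longrightarrow\pH^t(\F_\theta),
\]
compatible with morphisms between the sheaves $\G_\theta$. It is bijective for
$t\ne d_\theta+1$, and its cokernel is $\IC_\theta$ for $t=d_\theta+1$.
Moreover,
\begin{equation}\label{stalk}
H^{-s}(\IC_\theta)_0\simeq P_\theta^{d_\theta+1-s}\qquad\text{for all }s.
\end{equation}
\end{lem}

\begin{proof}
Write $d=d_\theta$ and $B^k=H^k(V\setminus0,\pi^*\G_\theta)$. By homogeneity,
$B^k$ is the stalk of $R^kj_*\pi^*\G_\theta$ at the origin. The class
$\rho_\theta^*\eta$ is ample and $\SG_\theta$-invariant, so the hard Lefschetz
theorem holds for $H^*(\PP V,\G_\theta)$, with middle degree $d$. Therefore
$P_\theta^k=0$ for $k>d$. By the Gysin sequence, the natural map
$\pi^*:P_\theta^k\to B^k$ is bijective for $k\le d$. Now \eqref{stalk} follows
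from (A4).

The triangle relating $j_!$ and $Rj_*$ gives exact sequences
\[
\pH^{t-1}(Rj_*\pi^*\G_\theta)\to\delta\otimes B^{t-1}\to
\pH^t(\F_\theta)\to\pH^t(Rj_*\pi^*\G_\theta).
\]
We compose the middle arrow with $\pi^*$; the result is natural in
$\G_\theta$. Since $\pi^*\G_\theta[d+1]$ is perverse, (A4) shows that
$\pH^t(Rj_*\pi^*\G_\theta)=0$ for $t\le d$ and that $\pH^t(\F_\theta)=0$ for
$t>d+1$. It also shows that for $t=d+1$ the last arrow has image
$\IC_\theta$. This proves the lemma.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.}
The functor $j_!\pi^*$ is exact on sheaves. Applied to Proposition
\ref{prop:res}, it yields a spectral sequence of perverse sheaves
\[
E_1^{s,t}=\bigoplus_{|\theta|=s}\pH^t(\F_\theta)\ \Longrightarrow\
\pH^{s+t}(j_!\C_{X\setminus0}).
\]
By Lemma \ref{lem:cone}, each $\IC_\theta$ occurs exactly once as a
composition factor on the first page, at $(s,t)=(|\theta|,d_\theta+1)$. The
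only other factor is $\delta$. By Proposition \ref{prop:prim} it occurs only
in the columns $s=0$ and $s=1$.

Consider the differential $E_1^{0,t}\to E_1^{1,t}$. If $t>d_0$, its target is
zero by \eqref{d01}. If $t\le d_0$, its source is $\delta\otimes P_0^{t-1}$,
and the naturality in Lemma \ref{lem:cone} identifies it with the map induced
by $P_0^{t-1}\to P_1^{t-1}$. Its image is therefore the subobject
$\delta\otimes P_1^{t-1}$. All other differentials on the first page connect
objects with no common composition factor, so they vanish. On the second page
$\delta$ occurs only at $(0,2i+1)$, for $i=0$ and for $\nu<i\le\mu$. Distinct
columns now have no common factor, and the spectral sequence degenerates.

Thus the perverse cohomology of $j_!\C_{X\setminus0}$ has the factors
$\IC_\theta$ in degree $d_\theta+|\theta|+1\ge2$, and $\delta$ in the degrees
$2i+1$ just found. In particular it vanishes in degrees $\le0$ and equals
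$\delta$ in degree $1$. From the triangle
$j_!\C_{X\setminus0}\to\C_X\to\delta$ we obtain an exact sequence
\[
0\to\pH^0(\C_X)\to\delta\to\delta\to\pH^1(\C_X)\to0 ,
\]
and isomorphisms $\pH^t(j_!\C_{X\setminus0})\simeq\pH^t(\C_X)$ for
$t\ne0,1$. If $\pH^0(\C_X)$ were $\delta$, there would be a nonzero morphism
$\delta\to\C_X$. This is impossible, because $\C_X$ has no nonzero section
supported at the origin. Hence $\pH^0(\C_X)=\pH^1(\C_X)=0$.

By (A1), the module $L_\theta$ occurs in $H^k_X(S)$ for
$k=n-d_\theta-|\theta|$, and $E$ occurs for $k=n-2i$ with $\nu<i\le\mu$. It
remains to substitute $d_0=a+b$ and
\[
d_{u,v}=a+b-u(\alpha-1)-v(\beta-1),\qquad d_i=a+b-i(\beta-1).
\]
This gives the degrees in the statement. \qed

\subsection{The resolution for $q\nmid p$}\label{subsec:hyper}
For $u,v\ge1$ consider the hypersimplex
\[
\Delta_{u,v}=\{x\in[0,1]^{u+v}\mid x_1+\cdots+x_{u+v}=u\},
\]
of dimension $u+v-1$, and fix an orientation of it. The group $\SG_{u+v}$
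acts on orientations by the sign character. We attach to each facet $F$ of
$\Delta_{u,v}$ a morphism $\varphi_F$ over $\PP V$, with source $Z_{u,v}$.

Let $u+v\ge3$. If $u\ge2$, the sets $\{x_j=1\}\simeq\Delta_{u-1,v}$ are
facets. For such a facet, $\varphi_F:Z_{u,v}\to Z_{u-1,v}$ deletes $z_j$ and
replaces $h$ by $\ell_{z_j}^\alpha h$. If $v\ge2$, the sets
$\{x_j=0\}\simeq\Delta_{u,v-1}$ are facets. For such a facet,
$\varphi_F:Z_{u,v}\to Z_{u,v-1}$ deletes $z_j$ and replaces $g$ by
$\ell_{z_j}^\beta g$. There are no other facets. The facets of the segment
$\Delta_{1,1}$ are its vertices $(1,0)$ and $(0,1)$. The corresponding maps
$Z_{1,1}\to Z_0$ send $(z_1,z_2,h,g)$ to
\begin{equation}\label{edge}
(\ell_{z_1}^\alpha h,\ \ell_{z_2}^\beta g)\qquad\text{and}\qquad
(\ell_{z_2}^\alpha h,\ \ell_{z_1}^\beta g).
\end{equation}

We regard $\G_{u,v}$ as the subsheaf of $\rho_{u,v*}\C$ of functions which
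are antisymmetric in $z$. Define the component of $\partial$ with target
$\G_{u,v}$ to be
\[
\sum_F\,[\Delta_{u,v}:F]\ \varphi_F^* ,
\]
where $[\Delta_{u,v}:F]=\pm1$ is the incidence number. It takes antisymmetric
functions to antisymmetric ones, because the oriented boundary of
$\Delta_{u,v}$ is $\SG_{u+v}$-equivariant. The map $\C_{\PP X}\to\G_0$ is the
inclusion of the constants.

We check exactness on stalks. Outside $\PP X$ all stalks vanish. Let
$f\in\PP X$, and let $m_z$ be the multiplicity of a root $z$ of $f$. The
equation $pA+qB=m_z$ has a solution in non-negative integers, and all such
solutions are
\[
(A,B)=\bigl(A_z+k\alpha,\ B_z+(e_z-k)\beta\bigr),\qquad 0\le k\le e_z,
\]
for suitable integers $0\le A_z<\alpha$, $0\le B_z<\beta$ and $e_z\ge0$. The
solutions of $pA+qB=m_z-l$ are given by the same formula with $e_z-1$ in
place of $e_z$. Put $\kappa=(a-\sum_zA_z)/\alpha$, which is an integer, and
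\[
\Pi_f=\Bigl\{x\in\prod_z\,[0,e_z]\ \Big|\ \sum_zx_z=\kappa\Bigr\}.
\]
The fibre $\rho_0^{-1}(f)$ is the set of lattice points of $\Pi_f$. In
particular, $\Pi_f$ is a non-empty convex polytope.

The unit cubes of the lattice cut $\Pi_f$ into a polyhedral complex. Its
vertices are the lattice points. Its other cells are the sets
\[
(k+[0,1]^I)\cap\Pi_f\simeq\Delta_{u,v},\qquad
u=\kappa-\sum_zk_z,\quad v=|I|-u .
\]
Here $I$ is a set of roots with indicator vector $1_I$, the vector $k$ is
integral with $0\le k\le e-1_I$, and $u,v\ge1$. Given such a cell and an
ordering $z_1,\ldots,z_{u+v}$ of $I$, put
\[
h=\prod_z\ell_z^{A_z+k_z\alpha},\qquad
g=\prod_z\ell_z^{B_z+(e_z-k_z-1_I(z))\beta}.
\]
This is a point of $\rho_{u,v}^{-1}(f)$. Every point of that fibre with
pairwise distinct $z_j$ arises in this way exactly once. An antisymmetric
function vanishes at the remaining points of the fibre. Therefore the stalk
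of $\G_{u,v}$ at $f$ is the space of oriented cochains on the cells of type
$(u,v)$. Under this identification $\varphi_F$ sends a cell to its facet $F$.

So the stalk of our sequence is the augmented cellular cochain complex of
$\Pi_f$. It is exact because $\Pi_f$ is contractible. This proves Proposition
\ref{prop:res} when $q\nmid p$.

\subsection{The resolution for $q\mid p$}\label{subsec:hook}
Here it is convenient to replace $Z_0$ by $(\PP^1)^a\times\PP^b$ and
$\tau_0$ by the trivial representation of $\SG_a$. This does not change
$\G_0$.

Let $\varepsilon_i\in\C[\SG_{a+i}]$ be the product of three commuting
idempotents: the antisymmetrizer of the first $i$ letters, the symmetrizer of
the last $a$ letters, and the central idempotent of $(a,1^i)$. By Pieri's
rule, $\varepsilon_i$ has rank one on $\tau_i$, and it kills the other
irreducible representations. We may thus identify $\G_i$ with
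$\varepsilon_i\rho_{i*}\C$. Let
\[
\varphi:Z_i\longrightarrow Z_{i-1},\qquad
(z_1,\ldots,z_{a+i},g)\longmapsto(z_2,\ldots,z_{a+i},\ell_{z_1}^\beta g),
\]
and put $\partial=\varepsilon_i\varphi^*:\G_{i-1}\to\G_i$. As before,
$\C_{\PP X}\to\G_0$ is the inclusion of the constants.

Let $f\in\PP X$. All multiplicities $m_z$ of $f$ are divisible by $q$. Put
$e_z=\lfloor m_z/p\rfloor$, so that $\sum_ze_z\ge a$. The fibre
$\rho_i^{-1}(f)$ is the set of sequences of $a+i$ roots in which each $z$
occurs at most $e_z$ times. Let $U$ be the vector space with basis $x_z$
indexed by the roots of $f$, and let $R=\Sym U$, with its grading by exponent
vectors. The vector space with basis $\rho_i^{-1}(f)$ is then the component
$(R\otimes U^{\otimes(a+i)})_e$ of multidegree $e=(e_z)$. The transpose of
$\varphi^*$ removes the first tensor factor and multiplies it into $R$.

Now $K_i=\varepsilon_iU^{\otimes(a+i)}$ is the Schur module of shape
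$(a,1^i)$ inside $\bigwedge^iU\otimes\Sym^aU$. It is the kernel of the Koszul
map to $\bigwedge^{i-1}U\otimes\Sym^{a+1}U$. Buchsbaum and Eisenbud
\cite{BE} proved that the multigraded complex
\begin{equation}\label{BE}
\cdots\longrightarrow R\otimes K_2\longrightarrow R\otimes K_1
\longrightarrow R\otimes K_0\longrightarrow(UR)^a\longrightarrow0
\end{equation}
is exact. Its differentials are induced by the Koszul maps
$R\otimes\bigwedge^iU\to R\otimes\bigwedge^{i-1}U$. Up to nonzero scalars,
these are the maps just described. The idempotents $\varepsilon_i$ are their
own transposes, and the component of $(UR)^a$ of multidegree $e$ is
one-dimensional. Hence the stalk of our sequence at $f$ is dual to the
component of multidegree $e$ of \eqref{BE}, and is exact. This completes the
proof of Proposition \ref{prop:res}.

\subsection{Proof of Proposition \ref{prop:prim}}\label{subsec:prim}
As a representation of $\SG_s$, the space $H^*((\PP^1)^s)$ is
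$(\C^2)^{\otimes s}$. It contains only representations whose diagrams have at
most two rows. If $|\theta|\ge2$, the diagram of $\tau_\theta$ has at least
three rows. Hence $H^*(\PP V,\G_\theta)=0$, which gives (1).

Next,
\[
H^*(\PP V,\G_0)=\C[x,y]/(x^{a+1},y^{b+1}),\qquad\eta=px+qy .
\]
So $P_0=\C[x]/(x^{\mu+1})$. Assume from now on that $\nu\ge1$, and denote by
$t_j$ the hyperplane class of the $j$-th factor $\PP^1$ of $Z_1$.

Suppose that $q\nmid p$. Let $x',y'$ be the hyperplane classes of
$\PP^{a-\alpha}$ and $\PP^{b-\beta}$. Then
\[
H^*(\PP V,\G_1)=(t_1-t_2)\cdot\C[x',y']/(x'^{\,a-\alpha+1},y'^{\,b-\beta+1}).
\]
Since $(t_1+t_2)(t_1-t_2)=0$, the class $\eta$ acts on this space as
$px'+qy'$. Hence $P_1$ has the basis $(t_1-t_2)x'^{\,i-1}$, $1\le i\le\nu$.
By \eqref{edge},
\[
\pm\partial(x^i)=(x'+\alpha t_1)^i-(x'+\alpha t_2)^i
=i\alpha\,(t_1-t_2)\,x'^{\,i-1}.
\]

Suppose that $q\mid p$. Put $\sigma=t_1+\cdots+t_{a+1}$ and
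$w=\varepsilon_1t_1=t_1-\sigma/(a+1)$. By Schur--Weyl duality,
$\varepsilon_1H^*((\PP^1)^{a+1})$ is an irreducible module of dimension $a$
over the Lefschetz algebra $\mathfrak{sl}_2$. Its basis is
$w,\sigma w,\ldots,\sigma^{a-1}w$. With $y'$ as above,
\[
H^*(\PP V,\G_1)=w\cdot\C[\sigma,y']/(\sigma^a,y'^{\,b-\beta+1}),\qquad
\eta=p\sigma+qy'.
\]
Hence $P_1$ has the basis $\sigma^{i-1}w$, $1\le i\le\nu$. We have
$\varphi^*x=\sigma-t_1$, $t_1^2=0$ and $\varepsilon_1\sigma^i=0$. It follows
that
\[
\partial(x^i)=\varepsilon_1(\sigma-t_1)^i=-i\,\sigma^{i-1}w .
\]
In both cases we obtain (2) and (3). \qed

\section{Extensions and Lyubeznik numbers}

\subsection{Extensions}
Put $\gamma=\alpha+\beta-3$. This integer is positive unless $p=2q$. In the
perverse cohomology of $\C_X$, the factor $\IC_0$ lies in degree $D$ and the
factor $\IC_1$ lies in degree $d_1+2=D-\gamma$. The factors $\delta$ lie in
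odd degrees. Since $P_1$ is concentrated in even degrees, \eqref{stalk} gives
the following:
\begin{equation}\label{parity}
\text{if $\IC_1$ and $\delta$ occur in the same degree, then }
H^{-1}(\IC_1)_0=0 .
\end{equation}

\begin{prop}\label{prop:ext}
\begin{enumerate}
\item Let $p\ne2q$. If $a\ne b$, then $H^c_X(S)\simeq L_0$. If $a=b$, there is
a non-split exact sequence
\[
0\longrightarrow L_0\longrightarrow H^c_X(S)\longrightarrow E
\longrightarrow0 .
\]
\item If $\alpha\ne2$ and $\beta\ne2$, then $H^k_X(S)$ is semisimple for every
$k>c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Theorem \ref{thm:main}, no $L_\theta$ with $\theta\ne0$ occurs in
degree $c$. The equation $n-2i=c$ with $i\le\mu$ forces $i=a=b$. In that case
$\nu<\mu$, since $\beta\ge2$, so $E$ does occur. The object
$\pH^D(\C_X)=\pH^D(j_!\C_{X\setminus0})$ is the top perverse cohomology of
$j_!\C_{X\setminus0}$. Therefore
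\begin{equation}\label{noquot}
\Hom(\pH^D(\C_X),\delta)=\Hom(j_!\C_{X\setminus0}[D],\delta)=0 .
\end{equation}
By (A1), $E$ is not a submodule of $H^c_X(S)$.

(2) It is enough to show that $\Ext^1$ vanishes between any two distinct
factors occurring in the same degree $k>c$. By adjunction and self-duality,
the groups $\Ext^1(\IC_\theta,\delta)$ and $\Ext^1(\delta,\IC_\theta)$ both
have the dimension of $H^{-1}(\IC_\theta)_0$. This is zero for
$|\theta|\ge2$ by Proposition \ref{prop:prim}, and for $|\theta|=1$ by
\eqref{parity}.

If $\alpha=1$, then $\beta\ge3$ and the $L_i$ lie in different degrees. Let
$\alpha\ge3$, and suppose that $X_{u',v'}\subset X_{u,v}$. Write a general
point of $X_{u',v'}$ as $\rho_{u,v}(z,h,g)$. Its $a-u'\alpha$ roots of
multiplicity $p$ must be roots of $h$, and its $b-v'\beta$ roots of
multiplicity $q$ must be roots of $g$. Thus $u'\ge u$ and $v'\ge v$. The
degree of $L_{u,v}$ is strictly increasing in $u$ and in $v$. So, of two
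distinct modules $L_{u,v}$ in the same degree, neither has its support
contained in the support of the other. Now apply (A5).
\end{proof}

\subsection{Lyubeznik numbers}
The Lyubeznik numbers $\lambda_{s,t}$ of $X$ at the origin are defined
\cite{Ly} by
\[
H^s_\mm\bigl(H^{n+1-t}_X(S)\bigr)\simeq E^{\oplus\lambda_{s,t}} .
\]

\begin{thm}\label{thm:lyub}
All Lyubeznik numbers of $X$ are $0$ or $1$. If $p\ne2q$, the nonzero ones are
\begin{align*}
&\lambda_{D-2i,\,D}&&(0\le i\le\mu,\ \ 2i\le D-2),\\
&\lambda_{D-\gamma-1-2i,\,D-\gamma}&&(1\le i\le\nu),\\
&\lambda_{0,\,2i+1}&&(\nu<i\le\mu,\ \ 2i\le D-2).
\end{align*}
If $p=2q$ and $b<a$, they are $\lambda_{D,D}$, $\lambda_{D-2b,D}$ and
$\lambda_{0,2b+1}$. If $p=2q$ and $b\ge a$, only $\lambda_{D,D}$ is nonzero.
\end{thm}

\begin{proof}
By (A1) and (A2), $\lambda_{s,t}=\dim H^{-s}(\pH^t(\C_X))_0$. By
\eqref{stalk} and Proposition \ref{prop:prim}, the only composition factors
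with a nonzero stalk at the origin are $\IC_0$, $\IC_1$ and $\delta$. The
stalk of $\IC_0$ lies in the degrees $-(D-2i)$, $0\le i\le\mu$. That of
$\IC_1$ lies in the degrees $-(D-\gamma-1-2i)$, $1\le i\le\nu$. All these
degrees are negative.

Let $p\ne2q$, and first let $t<D$. In the long exact sequences of stalks
attached to a composition series of $\pH^t(\C_X)$, the only connecting map
that could be nonzero goes from $H^{-1}(\IC_1)_0$ to $H^0(\delta)_0$. Its
source vanishes by \eqref{parity}. So the contributions of the factors add
up, and we get the second and third lines.

Now let $t=D$. If $a\ne b$, then $\pH^D(\C_X)=\IC_0$, and every $i\le\mu$
satisfies $2i\le D-2$. If $a=b$, then $\pH^D(\C_X)$ is an extension of
$\IC_0$ by $\delta$. By \eqref{noquot} its stalk vanishes in degree $0$. Hence
the connecting map $H^{-1}(\IC_0)_0\to H^0(\delta)_0$, between
one-dimensional spaces, is bijective. It removes the term $i=a$. This gives
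the first line.

Let $p=2q$. Then every $\IC_\theta$ lies in degree $D$, and
$\nu=\min(a,b-1)$. So $\delta$ occurs only if $b\le a$, and then only in
degree $2b+1$. If $b\ge a$, the complex $\C_X[D]$ is perverse, and its stalk
is $\C$ in degree $-D$. If $b<a$, there is a triangle
\[
\delta[-2b-1]\longrightarrow\C_X\longrightarrow\pH^D(\C_X)[-D].
\]
Taking stalks at the origin finishes the proof.
\end{proof}

For example, take $\lambda=(3^2,2^3)$, so that $n=12$, $c=7$, $D=6$,
$(\alpha,\beta)=(2,3)$, $\mu=2$ and $\nu=1$. The nonzero local cohomology
modules are
\[
H^7_X(S)=L_0,\qquad H^8_X(S)=E,\qquad H^9_X(S)=L_{1,1},
\]
the last one being supported on $X_{(6,6)}$. The nonzero Lyubeznik numbers
are $\lambda_{6,6}$, $\lambda_{4,6}$, $\lambda_{2,6}$, $\lambda_{1,4}$ and
$\lambda_{0,5}$.

\subsection{The number of equations}
Let ${\rm cd}(X)$ be the largest $k$ with $H^k_X(S)\ne0$. Theorem
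\ref{thm:main} determines it. By the \v Cech complex, $X$ cannot be defined as
a set by fewer than ${\rm cd}(X)$ polynomials.

\begin{cor}
For $2\le p<n$ and $X=X_{(p,1^{n-p})}$ we have
\[
{\rm cd}(X)=
\begin{cases}
n-2&\text{if }n<2p,\\
\lfloor n/p\rfloor(p-2)+1&\text{if }n\ge2p.
\end{cases}
\]
\end{cor}

\begin{proof}
Here $a=q=\mu=1$, $\beta=p$ and $c=p-1$. We have $\nu=0$ for $n<2p$ and
$\nu=1$ for $n\ge2p$.
\end{proof}

\begin{cor}
For $X=X_{(p^a,q^b)}$ we have ${\rm cd}(X)=c$ if and only if either
$a=b=1$, or $p=2q$ and $b\ge a$. In all other cases $X$ is not a
set-theoretic complete intersection.
\end{cor}

\begin{proof}
Let $p\ne2q$. If $\nu\ge1$, the module with index $1$ occurs in degree
$c+\gamma>c$. If $\nu=0$, the highest degree is $n-2$, which equals $c$
exactly when $a=b=1$. Note that $a=b=1$ implies $\nu=0$.

Let $p=2q$. Then every $L_\theta$ occurs in degree $c$. The module $E$ occurs
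only if $b\le a$, and then in degree $c+a-b$.
\end{proof}

We do not know whether the lower bound ${\rm cd}(X)$ for the number of
equations is attained in general.

\appendix
\section{$D$-modules and perverse sheaves}

We use sheaves of complex vector spaces in the classical topology, and the
middle perversity. References for the following statements are
\cite{BBD,HTT}; for their use in local cohomology see also \cite{RSW}. Put
$N=\dim V=n+1$.

\medskip\noindent
(A1) Let $\Sol$ be the de Rham functor followed by Verdier duality. It is an
exact contravariant equivalence from regular holonomic $D$-modules on $V$ to
perverse sheaves. For a closed subvariety $X\subset V$, the modules
$H^k_X(S)$ are regular holonomic and
\[
\Sol\bigl(H^k_X(S)\bigr)\simeq\pH^{N-k}(\C_X).
\]

\medskip\noindent
(A2) For a regular holonomic $D$-module $M$, the module $H^s_\mm(M)$ is a
direct sum of $\dim H^{-s}(\Sol M)_0$ copies of $E$.

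\medskip\noindent
(A3) Let $\rho:Z\to W$ be a finite morphism, with $Z$ smooth and irreducible
of dimension $d$. Then $\rho_*\C[d]$ is the intersection complex of its
restriction to a dense open subset of $\rho(Z)$. Suppose in addition that a
group $G$ acts on $Z$ over $W$, and that $\rho$ is generically a Galois
covering of its image with group $G$. Then $\Hom_G(\tau,\rho_*\C)[d]$ is
simple for each irreducible representation $\tau$. It is self-dual if $\tau$
is.

\medskip\noindent
(A4) For the open inclusion $j:V\setminus0\to V$, the functor $j_!$ is right
$t$-exact and $Rj_*$ is left $t$-exact. If $K$ is perverse on $V\setminus0$,
its intermediate extension is the image of $\pH^0(j_!K)\to\pH^0(Rj_*K)$. The
stalk of the intermediate extension at the origin agrees with that of $Rj_*K$
in negative degrees, and vanishes in the other degrees.

\medskip\noindent
(A5) Let $K$ and $K'$ be simple perverse sheaves such that neither support
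contains the other. Then $\Ext^1(K,K')=0$. Indeed, let $i$ be the inclusion
of the intersection of the supports. Then
$R\Hom(K,K')=R\Hom(i^*K,i^!K')$, where $i^*K$ lies in perverse degrees
$\le-1$ and $i^!K'$ lies in perverse degrees $\ge1$.

\end{document}
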